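\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Real zeros of Fekete polynomials]
{An elementary approach to real zeros of Fekete polynomials
and sign changes of character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L40, 26C10; Secondary 11M20}
\keywords{Fekete polynomials, quadratic characters, sign changes, mollifiers}

\begin{abstract}
Klurman, Lamzouri and Munsch proved that, for almost all fundamental
discriminants $D$, the Fekete polynomial $F_D$ has
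$\gg\log\log D/\log\log\log\log D$ zeros in a prescribed short subinterval
of $(0,1)$. We give a short elementary proof of their theorem, which needs
neither zero density estimates nor Fourier analysis. It produces
$\gg\log\log D$ zeros in the same interval, as conjectured by Baker and
Montgomery, and its exceptional set is smaller. We obtain the same
improvements for sign changes of short character sums and for real zeros of
$L'(s,\chi_D)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to show, by elementary means, that weighted sums of
a typical quadratic character change sign many times. Let $D\neq1$ be a
fundamental discriminant and let $\chi_D=(\frac{D}{\cdot})$. Our principal
example is the Fekete polynomial
\[
F_D(z):=\sum_{n=1}^{|D|-1}\chi_D(n)z^n .
\]
Interest in its real zeros comes from Dirichlet's formula
\[
\Gamma(s)L(s,\chi_D)=\int_0^\infty\frac{F_D(e^{-t})}{1-e^{-|D|t}}\,t^{s-1}\,dt
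\qquad(s>0),
\]
by which $L(s,\chi_D)$ has no positive zero when $F_D$ is positive on $(0,1)$.
Fekete hoped that this positivity would hold in general, but P\'olya
\cite{Pol} found counterexamples.

\subsection{Real zeros of Fekete polynomials}

Write $\log_k$ for the $k$-fold iterated logarithm. Baker and Montgomery
\cite{BaMo} proved that the number of zeros of $F_D$ in $(0,1)$ exceeds any
fixed bound for almost all $D$, and they predicted its order of magnitude.

\begin{con}[Baker--Montgomery]\label{conj}
For almost all fundamental discriminants $D$, the polynomial $F_D$ has
$\asymp\log_2|D|$ zeros in $(0,1)$.
\end{con}

The main theorem of Klurman, Lamzouri and Munsch \cite[Theorem 1.2]{KLM} is
the following. Fix $0<\alpha<1/20$ and $A\ge1$. Then, with
$O(x\exp(-(\log_3x)^A))$ exceptions among the fundamental discriminants
$0<D\le x$, there are $\gg_{\alpha,A}\log_2D/\log_4D$ zeros of $F_D$ in
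\begin{equation}\label{window}
\Big(1-e^{-(\log|D|)^{\alpha/100}},\ 1-e^{-(\log|D|)^{\alpha}}\Big).
\end{equation}
We prove this theorem in a sharper form, which contains the lower bound in
Conjecture \ref{conj}.

\begin{thm}\label{ThmFekete}
There is an absolute constant $c>0$ such that, for each fixed $0<\alpha\le1$
and for all but $O_\alpha(x(\log x)^{-c\alpha})$ fundamental discriminants
$|D|\le x$, the polynomial $F_D$ has at least $c\alpha\log_2x$ distinct zeros
in the interval \eqref{window}.
\end{thm}

\begin{rem}\
\begin{itemize}
\item Since $(\log x)^{-c\alpha}\ll_{\alpha,A}\exp(-(\log_3x)^A)$, Theorem
\ref{ThmFekete} implies \cite[Theorem 1.2]{KLM} for every $\alpha$ and $A$.

\item The proof in \cite{KLM} is the only earlier one known to us. It uses a
zero density estimate, a large deviation bound for $\log L(s,\chi_D)$, a
multidimensional discrepancy bound obtained with Beurling--Selberg functions,
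the central limit theorem, the P\'olya--Vinogradov inequality, large sieve
inequalities and Poisson summation. None of these enters the proof of Theorem
\ref{ThmFekete}. Our arithmetic inputs are the Chinese remainder theorem,
Mertens' theorem and the pole of $\zeta(s)$.
\end{itemize}
\end{rem}

\subsection{Sign changes of character sums and of $L'(s,\chi_D)$}

Two companion results, \cite[Theorems 1.4 and 1.8]{KLM}, concern sign changes
of $\sum_{n\le y}\chi_D(n)$ and real zeros of $L'(s,\chi_D)$. Each gives a
count $\gg\log_2|D|/\log_4|D|$ with the exceptional set quoted above, or a
count $\gg\log_2|D|/\log_3|D|$ with $O(x\exp(-c\log_2x/\log_3x))$ exceptions.
Theorems \ref{ThmSums} and \ref{ThmL} below contain both versions. In each
statement, $c$ is a positive absolute constant.

\begin{thm}\label{ThmSums}
Fix $0<\alpha\le1$. For all but $O_\alpha(x(\log x)^{-c\alpha})$ fundamental
discriminants $|D|\le x$, the sum $\sum_{n\le y}\chi_D(n)$ changes sign at
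least $c\alpha\log_2x$ times as $y$ runs over the integers with
$e^{(\log|D|)^{\alpha/100}}\le y\le e^{(\log|D|)^\alpha}$.
\end{thm}

In particular, the proportion of $|D|\le x$ whose partial sums are all
nonnegative is at most a negative power of $\log x$. That bound was announced
earlier by Angelo, Soundararajan and Xu (see \cite{AnXu,KLM}). For Rademacher
random multiplicative functions, Gou and Xu \cite{GoXu} recently deduced from
their work on large fluctuations that there are almost surely $\gg\log_2x$
sign changes up to $x$.

Theorems \ref{ThmFekete} and \ref{ThmSums} are two cases of the next
statement. Here $\chi_d=(\frac d\cdot)$ is the Kronecker symbol of an
arbitrary nonzero integer $d$.

\begin{thm}\label{ThmWeights}
Let $w$ be a measurable function on $(0,\infty)$ with
\begin{equation}\label{weight}
e^{-1}\mathbf 1_{(0,1]}(u)\le w(u)\le e^{1-u},
\end{equation}
and let $2\le T\le(\log x)^{1/25}$. For all but $O(xT^{-c})$ integers
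$1\le|d|\le x$, the function
\[
S_d(y):=\sum_{n\ge1}\chi_d(n)w(n/y)
\]
has at least $c\log T$ sign changes in the range $T\le\log y\le T^{23}/2$.
\end{thm}

The choice $w(u)=e^{-u^2}$ covers the theta functions of
\cite[Corollary 1.9]{KLM} as well. Our last result involves the whole
Dirichlet series, and for it alone we quote a mean value theorem of Jutila.

\begin{thm}\label{ThmL}
For all but $O(x(\log x)^{-c})$ fundamental discriminants $|D|\le x$, the
function $L'(s,\chi_D)$ has at least $c\log_2x$ distinct zeros in $(1/2,1)$.
\end{thm}

In the opposite direction, Lamzouri and Nath \cite{LaNa} have shown that the
number of these zeros is $O(\log_2|D|\log_3|D|)$ for almost all $D$.

\section{Outline of the proofs}

The overall plan is due to Baker and Montgomery \cite{BaMo}. A function
changes sign at least as often as its Laplace transform. The transform of
$tS_d(e^t)$ is essentially $-L'(s,\chi_d)$, and its sign is governed by the
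prime sum for $-L'/L$. As $s$ decreases to $1/2$, successive blocks of primes
dominate this sum, and they behave independently. From \cite{KLM} we take two
further ideas: to let $s-1/2$ run through a geometric progression, and to
locate the sign changes by truncating the transform.

\subsection{Proof ideas}

We depart from these papers in three ways.

First, we never approximate $L'/L$ or $\log L$. We multiply the truncated
transform by $Q^2$, where $Q$ is a short Dirichlet polynomial imitating
$L^{-1/2}$. Since $\mu*\log=\Lambda$, the product is close to the prime sum.
The factor $Q^2$ is nonnegative and has bounded mean, so it controls both sign
and size. This mollifier is Selberg's \cite{Sel}. Radziwi\l\l\ and
Soundararajan \cite{RS2} also use a mollifier to avoid information about
zeros, and Angelo and Xu \cite[Section 2]{AnXu} make a related mean square
computation for random multiplicative functions.

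Second, we do not determine the joint distribution of the block sums. We
majorize the event that they have few sign changes by one explicit nonnegative
polynomial, whose mean factorizes. Polynomial majorants are a standard
substitute for full independence (see \cite{DGJSV}), and products of them over
blocks of primes are familiar from \cite{Har,RS1}. Every exceptional set is
then bounded by Markov's inequality. As only upper bounds are needed, we may
average over all integers $d$, where orthogonality follows from periodicity.

Third, we allow the primes outside the dominant block to interfere at a small
proportion of the sample points. In \cite{KLM} their contribution must be
small at every point, so the ratio of the progression has to grow with $x$.
Here the ratio is constant, and this removes the factor $\log_4|D|$.

\subsection{Notation and conventions}

The symbols $\ex_x$ and $\pr_x$ refer to a uniformly chosen integer $d$ with
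$1\le|d|\le x$. Throughout, $T\le(\log x)^{1/25}$ exceeds a large absolute
constant; Theorem \ref{ThmWeights} is trivial for bounded $T$. We put
\[
N:=\exp(T^{23}),\qquad
\J:=\Big\{\frac12+\frac1{2K}:\ T^{20}\le K\le T^{22}\Big\},
\]
and, for a completely multiplicative function $\chi$,
\[
P(s,\chi):=\sum_{n\le N}\frac{\Lambda(n)\chi(n)}{n^s},\qquad
G_{a,b}(s,\chi):=\sum_{n\le N}\frac{(a\log n+b)\chi(n)}{n^s}.
\]
We write $V_\lambda(b_1,\dots,b_R)$ for the number of sign changes that remain
in a real sequence once all terms with $|b_j|\le\lambda$ are deleted. The
number of sign changes of a function $g$ on an interval is the supremum of
$V_0(g(t_1),\dots,g(t_R))$ over finite increasing sequences in that interval.
The $k$-fold divisor function is $\tau_k$. Implied constants are absolute
unless indicated otherwise.

\section{Mean values of Kronecker symbols}

Recall that $\chi_d$ is completely multiplicative, that $\chi_d(p)$ is the
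Legendre symbol for odd $p$, and that $\chi_d(2)=0,1,-1$ according as $d$ is
even, $d\equiv\pm1$ or $d\equiv\pm3\pmod 8$. Let $\X$ be the random completely
multiplicative function whose values at the primes are independent, with
\[
\pr(\X(p)=0)=\frac1p,\qquad
\pr(\X(p)=1)=\pr(\X(p)=-1)=\frac12\Big(1-\frac1p\Big).
\]
Thus $\ex\,\X(n)=0$ unless $n$ is a square.

For a finite sum $f(\chi)=\sum_nc_n\chi(n)$, put $\|f\|:=\sum_nn|c_n|$. By
complete multiplicativity, a product of such sums is again such a sum, and
$\|fg\|\le\|f\|\,\|g\|$.

\begin{lem}\label{Transfer}
If $\|f\|\le N^T$, then $\ex_xf(\chi_d)=\ex f(\X)+O(x^{-1/2})$.
\end{lem}

\begin{proof}
The vector $(\chi_d(p))_{p\mid n}$ depends only on $d$ modulo $8n$. Over a
complete period it has exactly the distribution of $(\X(p))_{p\mid n}$, by the
Chinese remainder theorem. Hence $\ex_x\chi_d(n)=\ex\,\X(n)+O(n/x)$. The total
error is $O(\|f\|/x)$, and $N^T=\exp(T^{24})\le x^{1/2}$.
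\end{proof}

\begin{lem}\label{MeanValue}
Let $1/2<\sigma\le3/2$, and let $c_n$ be real numbers with
$|c_n|\le\tau_3(n)n^{-\sigma}$. Then
\[
\ex_x\Big|\sum_{n\le N^3}c_n\chi_d(n)\Big|\ll(\sigma-1/2)^{-11}.
\]
\end{lem}

\begin{proof}
The square of the sum has norm $N^{O(1)}$. By Lemma \ref{Transfer}, its mean
is at most
\[
\sum_{mn=\square}\frac{\tau_3(m)\tau_3(n)}{(mn)^\sigma}+O(1)
=\sum_{\ell\ge1}\frac{\tau_6(\ell^2)}{\ell^{2\sigma}}+O(1)
\ll\zeta(2\sigma)^{21},
\]
since the Euler factors of the series are $1+21p^{-2\sigma}+O(p^{-2})$. Now
apply the Cauchy--Schwarz inequality.
\end{proof}

We also need Khintchine's inequality: for finitely many real numbers $c_p$ and
every integer $k\ge1$,
\begin{equation}\label{Khintchine}
\ex\Big(\sum_pc_p\X(p)\Big)^{2k}\le\Big(k\sum_pc_p^2\Big)^k .
\end{equation}
Indeed, a term of the expansion contributes only if its $2k$ primes can be
matched in equal pairs, and there are $1\cdot3\cdots(2k-1)\le k^k$ matchings.

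\section{A nonnegative mollifier near the central point}

The following proposition shows that any quantity close to
$G_{a,b}(s,\chi_d)$ usually has the sign of $P(s,\chi_d)$, provided that the
latter is large.

\begin{pro}\label{Mollifier}
Let $s\in\J$. Let $I_d(s)$ be real numbers such that
\begin{equation}\label{Close}
\ex_x\big|I_d(s)-G_{a,b}(s,\chi_d)\big|\le T^{14}
\quad\text{for some }\tfrac13\le a\le20,\ |b|\le20,
\end{equation}
with $a$ and $b$ independent of $d$. Then
\[
\pr_x\Big(|P(s,\chi_d)|>T^{19}\ \text{ and }\ I_d(s)P(s,\chi_d)\le0\Big)
\ll\frac1T.
\]
\end{pro}

\begin{proof}
Let $\nu$ be the multiplicative function with $\nu(p^k)=(-1)^k\binom{1/2}{k}$,
whose Dirichlet series is $\zeta^{-1/2}$. Then $|\nu|\le1$ and $\nu*\nu=\mu$.
Put
\[
Q:=\sum_{n\le N}\frac{\nu(n)\chi_d(n)}{n^s}.
\]
Truncating each factor at $N$ does not affect the first $N$ coefficients of a
product of Dirichlet series. Since $\mu*\log=\Lambda$ and $\mu*1$ is the
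indicator of $\{1\}$, we obtain
\[
Q^2=\sum_{n\le N}\frac{\mu(n)\chi_d(n)}{n^s}+U_1,\qquad
G_{a,b}(s,\chi_d)\,Q^2=aP(s,\chi_d)+b+U_2 .
\]
Here each $U_i$ has the form $\sum_{N<n\le N^3}c_n\chi_d(n)$, with
$c_n\ll(\log N)\tau_3(n)n^{-s}$.

Write $s=\frac12+\frac1{2K}$ and $\sigma=\frac12+\frac1{4K}$. For $n>N$ we
have $n^{-s}\le e^{-T/4}n^{-\sigma}$, so Lemma \ref{MeanValue} gives
\[
\ex_x|U_i|\ll T^{23}e^{-T/4}K^{11}\ll1 .
\]
The only squarefree square is $1$, so the sum involving $\mu$ has mean
$1+O(x^{-1/2})$ by Lemma \ref{Transfer}. Therefore $\ex_xQ^2\ll1$.

By Markov's inequality, with probability $1-O(1/T)$ we have
\[
Q^2\le T,\qquad|U_2|\le T,\qquad|I_d(s)-G_{a,b}(s,\chi_d)|\le T^{15}.
\]
For such $d$,
\[
I_d(s)\,Q^2=aP(s,\chi_d)+O(T^{16}).
\]
If $|P(s,\chi_d)|>T^{19}$, the right side is nonzero and has the sign of
$P(s,\chi_d)$. As $Q^2\ge0$, the same is true of $I_d(s)$.
\end{proof}

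\section{Oscillations of the prime sum: Proof of Theorem \ref{ThmL}}

\subsection{Sign changes of $P(s,\chi_d)$}

\begin{pro}\label{Oscillation}
There are an absolute constant $c>0$ and points $s_1>\dots>s_R$ of $\J$, with
$R\le\log T$, such that
\[
\pr_x\Big(V_{T^{19}}\big(P(s_1,\chi_d),\dots,P(s_R,\chi_d)\big)<c\log T\Big)
\ll T^{-c}.
\]
\end{pro}

Let $M\ge10$ be a constant, to be fixed in Lemma \ref{Remainder}, and let $T$
be large in terms of $M$. For $1\le j\le R:=\lfloor\log T/\log M\rfloor$,
define
\[
K_j:=T^{20}M^{2j},\qquad s_j:=\frac12+\frac1{2K_j},\qquad
\mathcal P_j:=\Big\{p:\ \frac{K_j}M<\log p\le MK_j\Big\}.
\]
The points $s_j$ lie in $\J$, and the blocks $\mathcal P_j$ are disjoint
subsets of $[1,N]$. With $h(u):=ue^{-u/2}\le1$, put
\[
r_j(p):=\frac{\log p}{K_j\,p^{s_j}}
=\frac1{\sqrt p}\,h\Big(\frac{\log p}{K_j}\Big),
\]
and
\[
B_j(\chi):=\sum_{p\in\mathcal P_j}r_j(p)\chi(p),\qquad
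H_j(\chi):=\sum_{p\le N,\ p\notin\mathcal P_j}r_j(p)\chi(p).
\]
The squares of primes contribute at most
$-\frac{\zeta'}{\zeta}(2s_j)=K_j+O(1)$ in absolute value to $P(s_j,\chi_d)$,
and higher powers contribute $O(1)$. Hence
\begin{equation}\label{Split}
\Big|\frac{P(s_j,\chi_d)}{K_j}-B_j(\chi_d)\Big|
\le|H_j(\chi_d)|+\frac{21}{20}.
\end{equation}
We first show that the block sums oscillate widely enough to overcome the
squares of primes.

\begin{lem}\label{Blocks}
There are absolute constants $\delta,\eta>0$, independent of $M$, such that
\[
\pr_x\Big(V_{3/2}\big(B_1(\chi_d),\dots,B_R(\chi_d)\big)\le\delta R\Big)
\ll e^{-\eta R/2}.
\]
\end{lem}

\begin{proof}
The variables $B_j(\X)$ are independent and symmetric. By Mertens' theorem and
partial summation, as $T\to\infty$ we have, uniformly in $j$,
\[
v_j:=\ex B_j(\X)^2=\sum_{p\in\mathcal P_j}\Big(1-\frac1p\Big)r_j(p)^2
=\int_{1/M}^Mue^{-u}\,du+o(1).
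\]
Thus $0.9\le v_j\le1$. Moreover,
\[
\ex B_j(\X)^4=3v_j^2+O\Big(\sum_{p\in\mathcal P_j}p^{-2}\Big)=3v_j^2+o(1).
\]
Consider the polynomial
\[
\psi(u):=(2u-3)u^2(u+2)^2=2u^5+5u^4-4u^3-12u^2 .
\]
It satisfies $\psi(u)\le0$ for $u\le3/2$, and yet
\[
\ex\,\psi(B_j(\X))=15v_j^2-12v_j+o(1)\ge1 .
\]
By \eqref{Khintchine}, $\ex\,\psi(B_j(\X))^2\le C$ for an absolute constant
$C\ge1$. Put $q:=(1-\psi/C)^2$ and $\eta:=1/(2C)$. Then $q\ge0$ everywhere,
$q(u)\ge1$ for $u\le3/2$, and
\begin{equation}\label{qMean}
\ex\,q(\pm B_j(\X))\le1-\frac2C+\frac1C=1-2\eta .
\end{equation}

Our majorant is
\[
\Phi(\chi):=\sum_{\ep\in\{\pm1\}^R}\eta^{V_0(\ep)}
\prod_{j=1}^Rq\big(\ep_jB_j(\chi)\big).
\]
Let $m=V_{3/2}(B_1(\chi_d),\dots,B_R(\chi_d))$. Choose $\ep_j$ opposite in
sign to $B_j(\chi_d)$ whenever $|B_j(\chi_d)|>3/2$, and fill in the other
entries of $\ep$ without creating further sign changes. Then $V_0(\ep)=m$, and
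$\ep_jB_j(\chi_d)\le3/2$ for all $j$. This single term shows that
\[
\Phi(\chi_d)\ge\eta^m .
\]

On the other hand, $\|B_j\|\le N^2$, so $\|\Phi\|\le N^{21R}\le N^T$. Also
$\sum_\ep\eta^{V_0(\ep)}=2(1+\eta)^{R-1}$. By Lemma \ref{Transfer},
independence and \eqref{qMean},
\[
\ex_x\Phi(\chi_d)\le2(1+\eta)^{R}(1-2\eta)^R+O(x^{-1/2})\ll e^{-\eta R}.
\]
Markov's inequality gives $\pr_x(m\le\delta R)\ll\eta^{-\delta R}e^{-\eta R}$.
We take $\delta:=\eta/(2\log(1/\eta))$.
\end{proof}

Next we show that the remaining primes contribute little on average over $j$.

\begin{lem}\label{Remainder}
If $M$ is a sufficiently large absolute constant, then
\[
\pr_x\Big(\sum_{j=1}^R|H_j(\chi_d)|>\frac{\delta R}{16}\Big)\ll e^{-R}.
\]
\end{lem}

\begin{proof}
Fix a prime $p$. The numbers $(\log p)/K_j$ form a geometric progression of
ratio $M^{-2}$, and they lie outside $(1/M,M]$ when $p\notin\mathcal P_j$.
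Since $h(u)\ll\min(u,1/u)$, it follows that
\[
\sum_{j:\ p\notin\mathcal P_j}r_j(p)\ll\frac1{M\sqrt p}.
\]
So for each $\ep\in\{\pm1\}^R$ we have
$\sum_j\ep_jH_j(\chi)=\sum_{p\le N}c_p\chi(p)$, where
\[
\sum_{p\le N}c_p^2\ll\frac{\log_2N}{M^2}\ll\frac{R\log M}{M^2}\le\frac RM .
\]
The $2R$-th power of this sum has norm at most $N^{6R}\le N^T$. Lemma
\ref{Transfer} and \eqref{Khintchine} now give, with an absolute constant $C'$,
\[
\ex_x\Big(\sum_j|H_j(\chi_d)|\Big)^{2R}
\le\sum_\ep\ex_x\Big(\sum_j\ep_jH_j(\chi_d)\Big)^{2R}
\le\Big(\frac{C'R^2}M\Big)^R+O(2^Rx^{-1/2}).
\]
Take $M\ge256eC'/\delta^2$ and apply Markov's inequality. The error term is
acceptable because $2^Rx^{-1/2}\le e^{-R}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Oscillation}]
Fix $M$ as in Lemma \ref{Remainder}, so that $R\asymp\log T$. The exceptional
events of the two lemmas then have probability $O(T^{-c})$ for some $c>0$. Let
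$d$ lie outside both of them.

The terms with $|B_j(\chi_d)|>3/2$ show more than $\delta R$ sign changes.
Delete from them the indices with $|H_j(\chi_d)|>1/4$, of which there are at
most $\delta R/4$. Each deletion destroys at most two sign changes, so at
least $\delta R/2$ survive. At every surviving index, \eqref{Split} shows that
$P(s_j,\chi_d)$ has the sign of $B_j(\chi_d)$, and that
\[
|P(s_j,\chi_d)|>\Big(\frac32-\frac14-\frac{21}{20}\Big)K_j
=\frac{K_j}5>T^{19}.\qedhere
\]
\end{proof}

All of our theorems follow from the next criterion.

\begin{cor}\label{Criterion}
There is an absolute constant $c>0$ with the following property. Suppose that
the functions $I_d:\J\to\mathbb R$ satisfy \eqref{Close} at every $s\in\J$,
where $a$ and $b$ may depend on $s$. Then, for all but $O(xT^{-c})$ integers
$1\le|d|\le x$, the function $I_d$ has at least $c\log T$ sign changes in $\J$.
\end{cor}

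\begin{proof}
Apply Proposition \ref{Mollifier} at each of the points $s_1,\dots,s_R$ of
Proposition \ref{Oscillation}. This adds $O((\log T)/T)$ to the exceptional
probability.
\end{proof}

\subsection{Proof of Theorem \ref{ThmL}}

Nothing in this subsection is used later. Jutila \cite[Theorem 1]{Jut} proved
that, for $x\ge3$ and $y\ge1$,
\begin{equation}\label{Jutila}
\sum_{|D|\le x}\Big|\sum_{n\le y}\chi_D(n)\Big|^2\ll xy(\log x)^8,
\end{equation}
where $D\ne1$ runs over the fundamental discriminants. Take
$T=(\log x)^{1/25}$. Put $I_d(s):=-L'(s,\chi_d)$ if $d$ is such a
discriminant, and $I_d(s):=G_{1,0}(s,\chi_d)$ otherwise. In the first case,
partial summation gives
\[
I_d(s)-G_{1,0}(s,\chi_d)
=\int_N^\infty\Big(\sum_{N<n\le y}\chi_d(n)\Big)\frac{s\log y-1}{y^{s+1}}\,dy .
\]
Let $s=\frac12+\frac1{2K}\in\J$. By \eqref{Jutila} and the Cauchy--Schwarz
inequality,
\[
\ex_x|I_d(s)-G_{1,0}(s,\chi_d)|
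\ll(\log x)^4\int_{T^{23}}^\infty te^{-t/(2K)}\,dt
\ll T^{100}K^2e^{-T/4}\ll1 .
\]
Theorem \ref{ThmL} now follows from Corollary \ref{Criterion}. \qed

\section{Sign changes of weighted sums: Proof of Theorem \ref{ThmWeights}}

We verify \eqref{Close} for a truncated Laplace transform.

\begin{pro}\label{Truncation}
Let $w$ satisfy \eqref{weight}, and put $Z:=T^{23}/2$. Then
\[
I_d(s):=\int_T^Zt\,S_d(e^t)e^{-st}\,dt
\]
satisfies \eqref{Close} at every $s\in\J$.
\end{pro}

\begin{proof}
Write $s=\frac12+\frac1{2K}$ and $S_d^*(y):=\sum_{n\le N}\chi_d(n)w(n/y)$.
Substituting $u=ne^{-t}$ in the $n$-th term, we find that
\begin{equation}\label{Mellin}
\int_{-\infty}^\infty t\,S_d^*(e^t)e^{-st}\,dt=G_{a,b}(s,\chi_d),
\end{equation}
where
\[
a=\int_0^\infty w(u)u^{s-1}\,du,\qquad
b=-\int_0^\infty w(u)u^{s-1}\log u\,du .
\]
By \eqref{weight}, we have $e^{-1}\le a\le e\sqrt\pi$ and $|b|\le5e$. We
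compare \eqref{Mellin} with $I_d(s)$ range by range.

For $t\le1$, the trivial bound $S_d^*(e^t)\ll e^t$ shows that the contribution
to \eqref{Mellin} is $O(1)$.

For $t\ge1$, put $\sigma=\frac12+\frac1t$. Since $w(u)\ll u^{-\sigma}$, we
have $w(ne^{-t})\ll e^{t/2}n^{-\sigma}$, and Lemma \ref{MeanValue} gives
$\ex_x|S_d^*(e^t)|\ll t^{11}e^{t/2}$. So the contribution of the ranges
$1\le t\le T$ and $t\ge Z$ has mean absolute value
\[
\ll\int_1^Tt^{12}\,dt+\int_Z^\infty t^{12}e^{-t/(2K)}\,dt
\ll T^{13}+K^{13}e^{-T/8}\ll T^{13}.
\]

For $T\le t\le Z$ we have $e^t\le\sqrt N$, and hence
\[
S_d(e^t)-S_d^*(e^t)\ll\sum_{n>N}e^{-n/\sqrt N}\ll1 .
\]
This range therefore contributes $I_d(s)+O(1)$. Altogether,
$\ex_x|I_d(s)-G_{a,b}(s,\chi_d)|\ll T^{13}$, which gives \eqref{Close} because
$T$ is large.
\end{proof}

It remains to use Laguerre's extension of Descartes' rule of signs (compare
\cite[Lemma 7]{BaMo}). We include the classical proof.

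\begin{lem}\label{Descartes}
Let $g$ be a bounded measurable real function on a compact interval. Then
$\mathcal L(s):=\int g(t)e^{-st}\,dt$ has no more sign changes on $\mathbb R$
than $g$ has on that interval.
\end{lem}

\begin{proof}
We may suppose that $g$ has a finite number $m$ of sign changes, and we use
induction on $m$. The case $m=0$ is clear. If $m\ge1$, the set where $g\neq0$
splits into $m+1$ consecutive runs of alternating sign. Let $t_0$ be the
supremum of the first run. Then $(t_0-t)g(t)$ has at most $m-1$ sign changes.
By induction so does its transform, which is
$e^{-st_0}\frac{d}{ds}\big(e^{st_0}\mathcal L(s)\big)$. By the mean value
theorem, $e^{st_0}\mathcal L(s)$ has at most $m$ sign changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWeights}]
By Proposition \ref{Truncation} and Corollary \ref{Criterion}, the function
$I_d$ has at least $c\log T$ sign changes for all but $O(xT^{-c})$ values of
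$d$. Apply Lemma \ref{Descartes} to $g(t)=tS_d(e^t)$ on $[T,Z]$.
\end{proof}

\section{Fekete polynomials and partial sums:
Proofs of Theorems \ref{ThmFekete} and \ref{ThmSums}}

We may assume that $x$ is large in terms of $\alpha$, and we may discard the
discriminants with $|D|\le\sqrt x$. Take $T:=(\log x)^{\alpha/50}$. For
$\sqrt x<|D|\le x$ we have
\begin{equation}\label{Range}
(\log|D|)^{\alpha/100}<T-1\qquad\text{and}\qquad T^{23}<(\log|D|)^\alpha .
\end{equation}
By Theorem \ref{ThmWeights}, for all but $O(x(\log x)^{-c\alpha/50})$ of these
discriminants, $S_D(y)$ has at least $(c\alpha/50)\log_2x$ sign changes in
$e^T\le y\le\sqrt N$.

\begin{proof}[Proof of Theorem \ref{ThmFekete}]
Choose $w(u)=e^{-u}$ and put $z=e^{-1/y}$. Since $\chi_D$ has period $|D|$ and
$\chi_D(|D|)=0$,
\[
F_D(z)=(1-z^{|D|})\,S_D(y).
\]
So the sign changes of $S_D$ give distinct zeros of $F_D$. As
$1/(2y)<1-z<1/y$, these zeros satisfy $e^{-T^{23}}<1-z<e^{-T}$. By
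\eqref{Range}, they lie in the interval \eqref{window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSums}]
Choose $w=\mathbf 1_{(0,1]}$, so that
$S_D(y)=\sum_{n\le\lfloor y\rfloor}\chi_D(n)$. In our range
$e^{T-1}\le\lfloor y\rfloor\le e^{T^{23}}$, and \eqref{Range} completes the
proof.
\end{proof}

\end{document}
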